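\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\newcommand{\F}{\mathcal{F}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{The Kalai--Meshulam theorem with only short cycles excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved that if a graph has no induced cycle of length divisible by three, then its numbers of even and odd stable sets differ by at most one. Kim showed that its independence complex is contractible or a homotopy sphere.

We prove that if a graph, or a hypergraph, has no chordless cycle of length $3,6,\ldots,3k$, then its independence complex is $(k-1)$-connected or a homotopy sphere, and that some decision tree certifies this. We also prove that if the shortest induced cycle of length divisible by three in a graph has length $3k$, then the independence complex is $(k-2)$-connected. Both bounds are best possible.
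\end{abstract}

\section{Introduction}

Graphs and hypergraphs are finite throughout; graphs are simple, and every edge of a hypergraph has at least two vertices. A set of vertices of a hypergraph $H$ is {\em stable} if it includes no edge. The stable sets form the {\em independence complex} $I(H)$, and we write $f_H$ for the sum of $(-1)^{|A|}$ over $A\in I(H)$. A graph with no induced cycle of length divisible by three is called {\em ternary}. Settling a conjecture of Kalai and Meshulam~\cite{kalai}, Chudnovsky, Scott, Seymour and Spirkl~\cite{csss} proved:

\begin{thm}\label{km}
Every ternary graph $G$ satisfies $|f_G|\le 1$.
\end{thm}
Zhang and Wu~\cite{zw} strengthened this by showing that the reduced Betti numbers of $I(G)$ sum to at most one. Then Kim~\cite{kim} proved a conjecture of Engstr\"om~\cite{engstrom}:
\begin{thm}\label{kimthm}
If $G$ is a ternary graph, then $I(G)$ is contractible or homotopy equivalent to a sphere.
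\end{thm}
There has been further work in several directions:
\begin{itemize}
\item Kim~\cite{kimhyp} proved that if a hypergraph $H$ has no Berge cycle at all of length divisible by three, then the reduced Betti numbers of $I(H)$ sum to at most one. This does not determine the homotopy type, and it does not contain \ref{km}, since cycles with chords are also excluded.
\item Cutler, Kahl and Zielonka~\cite{ckz} observed that $|f_G|\le 2^s$ if $G$ can be made ternary by deleting $s$ vertices.
\item Faridi and Holleben~\cite{fh} studied the complexes for which everything obtained by links and deletions is acyclic or has the homology of a sphere, and found their Leray numbers in the non-acyclic case.
\item Eom, Kim and Kim~\cite{ekk} found the dimension of the sphere in \ref{kimthm} when cycles of length $1$ modulo $3$ are excluded as well.
\end{itemize}

Our first result covers all the graphs to which \ref{kimthm} does not apply.
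\begin{thm}\label{conn}
Let $G$ be a graph that is not ternary, and let $3k$ be the length of its shortest induced cycle of length divisible by three. Then $I(G)$ is $(k-2)$-connected.
\end{thm}
This is best possible for every $k$, since Kozlov~\cite{kozlov} showed that $I(C_{3k})$ is homotopy equivalent to a wedge of two spheres of dimension $k-1$. It follows that if $\tilde H_d(I(G))\ne 0$, then excluding induced cycles of lengths $3,6,\ldots,3d+3$ already forces $G$ to be ternary and $I(G)$ to be a homotopy $d$-sphere.

Our second result contains both \ref{kimthm} and the theorem of~\cite{kimhyp}. A {\em chordless cycle} of length $\ell\ge 3$ in a hypergraph is a cyclic sequence of distinct vertices $v_1,\ldots,v_\ell$ such that
\begin{itemize}
\item for each $i$, some edge meets $\{v_1,\ldots,v_\ell\}$ in exactly $\{v_i,v_{i+1}\}$, where $v_{\ell+1}=v_1$; and
\item no edge of cardinality two joins two nonconsecutive terms.
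\end{itemize}
In a graph these are the induced cycles. We call a hypergraph {\em ternary} if it has no chordless cycle of length divisible by three.
\begin{thm}\label{hyp}
Every ternary hypergraph $H$ satisfies $|f_H|\le 1$. Moreover, $I(H)$ is collapsible if $f_H=0$, and is homotopy equivalent to a sphere otherwise.
\end{thm}

Both results come from one combinatorial statement. Let $\Delta$ be a simplicial complex on a ground set $V$, that is, a possibly empty family of subsets of $V$ closed under taking subsets. A {\em decision tree} for $\Delta$ is a strategy for asking questions ``is $v\in A$?'' about an unknown set $A\subseteq V$. Each question may depend on the earlier answers, and the strategy stops as soon as the answers determine whether $A\in\Delta$. A member $A$ of $\Delta$ is {\em evasive} if all $|V|$ questions are asked about it.

The members that are not evasive fall into subcubes of positive dimension. So for any decision tree for $I(H)$, the number $f_H$ is the sum of $(-1)^{|A|}$ over the evasive sets alone. We also use the following theorem; its first part is due to Forman~\cite{forman} (see also Jonsson~\cite{jonsson}), and its second to Kahn, Saks and Sturtevant~\cite{kss}.
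\begin{thm}\label{morse}
Let $\Delta$ be a simplicial complex on $V\ne\emptyset$ containing every singleton, and fix a decision tree for $\Delta$. Then $\Delta$ is homotopy equivalent to a CW complex consisting of a $0$-cell together with one cell of dimension $|A|-1$ for each evasive set $A$. If there is no evasive set, then $\Delta$ is collapsible.
\end{thm}

Here is our main result.
\begin{thm}\label{mainthm}
Let $k\ge 0$, and let $H$ be a hypergraph with no chordless cycle of length $3,6,\ldots,3k$. Then $I(H)$ has a decision tree in which either
\begin{itemize}
\item every evasive set has cardinality more than $k$; or
\item there is exactly one evasive set.
\end{itemize}
If $H$ is a graph and is not ternary, there is a decision tree of the first kind.
\end{thm}
By \ref{morse}, applying this with $k-1$ in place of $k$ gives \ref{conn}, and applying it with $k=|V(H)|$ gives \ref{hyp}. For ternary graphs, such a decision tree can also be extracted from the last step of Kim's proof of \ref{kimthm}, although it is not stated there. The main new points are that $k$ may be finite, and that $H$ may be a hypergraph in which cycles with chords are allowed.

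The proof goes through homology, which is reduced and over $\mathbb{F}_2$ until the final section. Write $W_i(\Delta)=\tilde H_{i-1}(\Delta)$, so that the index is the cardinality of a face, and let $b(\Delta)=\sum_i\dim W_i(\Delta)$. A {\em minor} of $\Delta$ is a complex
$$\{A\setminus X: A\in\Delta,\ X\subseteq A,\ A\cap Y=\emptyset\}$$
on $V\setminus(X\cup Y)$, where $X,Y\subseteq V$ are disjoint. It is {\em proper} if $X\cup Y\neq\emptyset$. Following~\cite{fh}, we say $\Delta$ is {\em spherical} if $b(\Delta')\le 1$ for every minor $\Delta'$. We say $\Delta$ is {\em $k$-spherical} if $b(\Delta')=1$ for every minor $\Delta'$ such that $W_i(\Delta')\ne 0$ for some $i\le k$. Section \ref{sec:betti} proves:
\begin{thm}\label{part1}
If a hypergraph $H$ has no chordless cycle of length $3,6,\ldots,3k$, then $I(H)$ is $k$-spherical.
\end{thm}
Section \ref{sec:trees} proves the following, which holds for arbitrary simplicial complexes:
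\begin{thm}\label{part2}
Let $\Delta$ be $k$-spherical. If $W_i(\Delta)=0$ for all $i\le k$, then $\Delta$ has a decision tree in which every evasive set has cardinality more than $k$. Otherwise, $\Delta$ is spherical and has a decision tree with exactly one evasive set.
\end{thm}
\noindent{\bf Proof of \ref{mainthm}, assuming \ref{part1} and \ref{part2}.\ \ }
The first assertion is immediate. If $H$ is a graph with an induced cycle $C$ of length divisible by three, then $I(C)$ is a minor of $I(H)$ with $b(I(C))=2$. So $I(H)$ is not spherical, and the first case of \ref{part2} applies.~\bbox

We do not assume \ref{km} or its strengthenings, but we borrow from their proofs. From~\cite{csss} we take the plan of forcing vertices in and out of a minimum counterexample, sorting its vertices into classes, and finding a directed cycle. From~\cite{zw,kim} we take the use of exact sequences to compare the different ways of forcing a fixed set of vertices. The main new observation is that the classes are indexed by subspaces of the homology, and that a two-dimensional space over $\mathbb{F}_2$ has just three one-dimensional subspaces.

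\section{Some lemmas about exact sequences}

We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$, and we often write $v$ for $\{v\}$. A graded vector space is a {\em line of degree $d$} if it has total dimension one and its nonzero part has degree $d$.

Let $\F$ be a family of subsets of a finite set $U$ that is {\em convex}: if $A\subseteq B\subseteq C$ and $A,C\in\F$, then $B\in\F$. For $A\in\F$, let $\partial A$ be the sum over $\mathbb{F}_2$ of those sets $A-a$ $(a\in A)$ that belong to $\F$. Convexity implies that $\partial\partial=0$. We grade this chain complex by giving $A$ degree $|A|-c$, where $c$ is a fixed constant. When $\F$ is a simplicial complex we take $c=0$.

For disjoint $X,Y\subseteq U$, the family $\F(X,Y)=\{A\in\F:X\subseteq A,\ A\cap Y=\emptyset\}$ is also convex. We denote its homology by $W(X,Y)=\bigoplus_iW_i(X,Y)$, and we write $W$ for $W(\emptyset,\emptyset)$. If $X\subseteq X'$ and $Y'\subseteq Y$, there is a {\em natural map} $W(X,Y)\to W(X',Y')$, induced by sending $A$ to itself if $X'\subseteq A$ and to zero otherwise. A composition of natural maps is natural. For $v\in U\setminus(X\cup Y)$, we call $W(X,Y+v)$ and $W(X+v,Y)$ the {\em children} of $W(X,Y)$ at $v$.

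\begin{thm}\label{exact}
For $v\in U\setminus(X\cup Y)$ there is an exact sequence
$$\cdots\to W_i(X,Y+v)\to W_i(X,Y)\to W_i(X+v,Y)\to W_{i-1}(X,Y+v)\to\cdots,$$
where the first two maps are natural, and the third (the connecting map) is induced by deleting $v$. In particular:
\begin{itemize}
\item if one child is zero, the natural map between $W(X,Y)$ and the other is an isomorphism;
\item if $W(X,Y)=0$, the connecting map is an isomorphism;
\item if $W(X,Y)\to W(X+v,Y)$ is zero, then $W_i(X,Y+v)\cong W_i(X,Y)\oplus W_{i+1}(X+v,Y)$ for all $i$; and
\item if $W(X,Y+v)\to W(X,Y)$ is zero, then $W_i(X+v,Y)\cong W_i(X,Y)\oplus W_{i-1}(X,Y+v)$ for all $i$.
\end{itemize}
\end{thm}
\Proof
The chain complex of $\F(X,Y+v)$ is a subcomplex of that of $\F(X,Y)$, and the quotient is the chain complex of $\F(X+v,Y)$.~\bbox

\begin{thm}\label{line}
Let $W(X,Y)$ be a line of degree $d$, and suppose that each of its children at $v$ that is nonzero in degree $d$ is a line. Then one of these children is zero, and the natural map between $W(X,Y)$ and the other is an isomorphism.
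\end{thm}
\Proof
By exactness, one of the two natural maps is nonzero in degree $d$. The child involved is then a line, so this map is an isomorphism. By exactness again, the other child is zero.~\bbox

\begin{thm}\label{toggle}
If $\F(X,Y)$ is closed under both adding and deleting some element $v$, then $W(X,Y)=0$.
\end{thm}
\Proof
Let $h(A)=A+v$ if $v\notin A$, and $h(A)=0$ otherwise. Then $\partial h+h\partial$ is the identity.~\bbox

We say $S\subseteq U$ is {\em rigid} if $W(X,Y)=0$ for all disjoint nonempty $X,Y\subseteq S$.
\begin{thm}\label{rigid}
The following hold:
\begin{itemize}
\item If $S$ is rigid and $v\in S$, then the natural maps $W(\emptyset,S)\to W(\emptyset,v)$ and $W(v,\emptyset)\to W(S,\emptyset)$ are isomorphisms.
\item If $|S|\ge 3$ and every proper subset of $S$ is rigid, then for each $i$, the dimension of $W_{i+|X|}(X,S\setminus X)$ is the same for all nonempty proper subsets $X$ of $S$.
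\end{itemize}
\end{thm}
\Proof
For the first statement, add the elements of $S-v$ one at a time, using the first bullet of \ref{exact}.

For the second, let $X$ and $X+v$ be distinct nonempty proper subsets of $S$. Since $S-v$ is rigid, $W(X,S\setminus(X+v))=0$. So the second bullet of \ref{exact} shows that $X$ and $X+v$ give the same dimension. Since $|S|\ge 3$, any two nonempty proper subsets of $S$ are joined by a sequence of such steps. This proves \ref{rigid}.~\bbox

\section{The sum of the Betti numbers}\label{sec:betti}

Our goal in this section is \ref{part1}. Passing to a minor can shrink a large edge to size two, and we need to remember which edges count as chords. So we work with slightly more general objects.

A {\em system} $\Sigma$ consists of a graph $G$ with vertex set $V$, a finite set $E$ of {\em constraints} disjoint from $V$, and a set $V(e)\subseteq V$ for each $e\in E$. Let $I(\Sigma)$ be the complex of all stable sets of $G$ that include none of the sets $V(e)$. A {\em cycle} of $\Sigma$ is a cyclic sequence of at least three distinct vertices, forming a set $C$ say, such that
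\begin{itemize}
\item every two consecutive terms are adjacent in $G$ or form the set $V(e)\cap C$ for some $e\in E$; and
\item no two nonconsecutive terms are adjacent in $G$.
\end{itemize}

Let $Z$ be stable in $G$, let $Y\subseteq V\setminus Z$, and let $E_0\subseteq E$. Let $V'$ be the set of vertices outside $Z\cup Y$ with no neighbour in $Z$. The {\em reduct} of $\Sigma$ by $(Z,Y,E_0)$ is the system with graph $G[V']$, whose constraints are those $e\in E_0$ with $V(e)\subseteq Z\cup V'$, each with the set $V(e)\setminus Z$. Every cycle of a reduct is a cycle of $\Sigma$.

We treat constraints in the same way as vertices. Let $\Gamma$ be the graph on $U=V\cup E$ whose edges are the edges of $G$ (the {\em $G$-edges}) and the pairs $ve$ with $v\in V(e)$ (the {\em $E$-edges}). We speak of $G$-neighbours and $E$-neighbours accordingly. An induced cycle of $\Gamma$ containing $\ell\ge 3$ members of $V$ yields a cycle of $\Sigma$ of length $\ell$.

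Let $\F$ be the family of all $A\subseteq U$ that contain at most one end of each $G$-edge and at least one end of each $E$-edge. This family is convex. We give $A$ degree $|A|-|E|$, and use the notation of the previous section. From \ref{toggle} we have:
\begin{thm}\label{free}
If some $u\in U\setminus(X\cup Y)$ has all its $G$-neighbours in $Y$ and all its $E$-neighbours in $X$, then $W(X,Y)=0$.
\end{thm}

The next statement is inclusion-exclusion over the constraints, at the level of chains.
\begin{thm}\label{incexc}
$W_i\cong W_i(I(\Sigma))$ for all $i$.
\end{thm}
\Proof
The sets $B\cup E$ with $B\in I(\Sigma)$ span a subcomplex, which is a copy of the chain complex of $I(\Sigma)$ with the same grading. The quotient is spanned by the sets $A\in\F$ that include some $V(e)$. Filter it by $|A\cap V|$. Each layer is a direct sum of chain complexes of families $\F(B,V\setminus B)$, where $B\subseteq V$ includes some $V(e)$. These have zero homology, by \ref{free} applied to $e$. So the quotient has zero homology. This proves \ref{incexc}.~\bbox

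For disjoint $X,Y\subseteq U$, let $Z(X,Y)$ be the union of $X\cap V$ and the sets $V(e)$ with $e\in Y\cap E$, and define
$$s(X,Y)=|Z(X,Y)|-|Y\cap E|.$$
\begin{thm}\label{reduct}
If $W(X,Y)\ne 0$, there is a reduct $\Sigma'$ of $\Sigma$, with no vertex or constraint in $X\cup Y$, such that $W_i(X,Y)\cong W_{i-s(X,Y)}(I(\Sigma'))$ for all $i$.
\end{thm}
\Proof
Every member of $\F(X,Y)$ includes $Z=Z(X,Y)$. Since there is such a member, $Z$ is stable in $G$ and disjoint from $Y$. Let $\Sigma'$ be the reduct by $(Z,Y\cap V,E\setminus(X\cup Y))$, with vertex set $V'$ and constraint set $E'$.

Every member of $\F(X,Y)$ meets $V\setminus V'$ in exactly $Z$, and meets $E\setminus E'$ in exactly $E\setminus(E'\cup Y)$. The conditions on its intersection with $V'\cup E'$ are those that define the family of $\Sigma'$. So intersecting with $V'\cup E'$ is an isomorphism of chain complexes, and it lowers degrees by $|Z|-|Y\cap E|$. The result follows from \ref{incexc} applied to $\Sigma'$.~\bbox

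The heart of the proof is the following.
\begin{thm}\label{core}
Let $d\ge 0$, and let $\Sigma$ be a system with no cycle of length $3,6,\ldots,3d$. If $W_d(I(\Sigma))\ne 0$, then $b(I(\Sigma))=1$.
\end{thm}
\Proof
Take a counterexample with $|U|$ minimum, and subject to that with $d$ minimum. By \ref{incexc}, $\dim W\ge 2$, and $d$ is the least degree in which $W$ is nonzero. In particular $U\ne\emptyset$.

Each set $V(e)$ has at least two members. Indeed, if $V(e)=\emptyset$ then $I(\Sigma)$ has no faces; and if $V(e)=\{v\}$, then deleting $v$ and all constraints whose sets contain $v$ gives a smaller counterexample. Consequently $s(X,Y)\ge\min(0,2-|Y|)$ for all disjoint $X,Y$. From \ref{reduct} and the minimality of $|U|$ we deduce:

\claim{1}{Let $X\cup Y\ne\emptyset$ and $W_i(X,Y)\ne 0$. If $i\le d+s(X,Y)$, and in particular if $i\le d+\min(0,2-|Y|)$, then $W(X,Y)$ is a line.}
For $u\in U$, let $L_u$ be the image of the natural map $W(\emptyset,u)\to W$. This is a graded subspace of $W$.

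\claim{2}{For each $u\in U$, the natural maps give isomorphisms $W(\emptyset,u)\cong L_u$ and $W/L_u\cong W(u,\emptyset)$. At least one of these two spaces is a line of degree $d$.}
One of the maps $W_d(\emptyset,u)\to W_d$ and $W_d\to W_d(u,\emptyset)$ is nonzero. In the first case $W(\emptyset,u)$ is a line by (1), and so it injects into $W$. In the second case $W(u,\emptyset)$ is a line, and so $W$ maps onto it. Either way the connecting map is zero. This proves (2).

\medskip
Call a graded subspace $L$ of $W$ {\em large} if $W/L$ is a line of degree $d$; thus large subspaces are nonzero. Let $C(L)=\{u\in U:L_u=L\}$.

\claim{3}{If $L$ is large, then $C(L)$ is rigid.}
Suppose not, and choose a minimal subset $S$ of $C(L)$ that is not rigid. Then $|S|\ge 2$. By (2) and \ref{rigid}, for every nonempty proper subset $T$ of $S$, the natural maps identify $W(\emptyset,T)$ with $L$ and $W(T,\emptyset)$ with $W/L$.

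There exists $v\in S$ with $W(S-v,v)\ne 0$; this is clear if $|S|=2$, and follows from \ref{rigid} otherwise. By (1) and \ref{line}, the natural map $W(S-v,v)\to W(S-v,\emptyset)$ is an isomorphism, and so $W(S-v,v)$ is a line of degree $d$.

Let $u\in S-v$. We claim that $W(u,S-u)$ is a line of degree $d+2-|S|$, and that the natural map
$$\phi:W(\emptyset,S-u)\to W(u,S-u)$$
is zero. If $|S|\ge 3$, the first assertion follows from \ref{rigid}, and the second holds because $L$ is zero in all degrees less than $d$. If $S=\{u,v\}$, we have just proved the first assertion. Also, composing $\phi$ with the isomorphism $W(u,v)\to W(u,\emptyset)$ gives the map $L\to W\to W/L$, which is zero; so $\phi=0$.

By \ref{exact}, $W(\emptyset,S)$ is therefore the direct sum of $L$ and a line of degree $d+1-|S|$. This is contrary to (1), and proves (3).

\medskip
By (2), (3) and \ref{rigid}, if $L$ is large and $C=C(L)$ is nonempty, then the natural maps identify $W(\emptyset,C)$ with $L$ and $W(C,\emptyset)$ with $W/L$. In particular $W_d(C,\emptyset)\ne 0$, and so \ref{reduct} gives $d\ge s(C,\emptyset)=|C\cap V|$.

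\claim{4}{If $u,v$ are adjacent in $\Gamma$, then $L_u\ne L_v$.}
We may assume that $u\in V$. Let $S=\{u,v\}$. If $uv$ is a $G$-edge then $W(S,\emptyset)=0$, and if it is an $E$-edge then $W(\emptyset,S)=0$, because the corresponding families are empty.

Suppose that $L_u=L_v=L$. If $L$ is large, then $S$ is rigid, and both these spaces are nonzero by \ref{rigid}, a contradiction. So $L$ is not large. By (2), $W(\emptyset,v)\cong L$ is a line of degree $d$. By (1), $W(u,\emptyset)\cong W/L$ is zero in degree $d$, and so it is a nonzero space lying in degrees greater than $d$. Also, by (1) and \ref{line}, one of $W(u,v),W(\emptyset,S)$ is zero and the other is a line of degree $d$.

If $uv$ is a $G$-edge, then $W(u,v)\cong W(u,\emptyset)$, which is impossible. So $v\in E$, and $W(u,v)$ is a line of degree $d$. Its natural map to $W(u,\emptyset)$ is zero, by degree. By \ref{exact}, $W(S,\emptyset)$ is the direct sum of $W(u,\emptyset)$ and a line of degree $d+1$. Since $s(S,\emptyset)=1$, this is contrary to (1). This proves (4).

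\claim{5}{$\dim W_d=1$.}
Suppose that $\dim W_d\ge 2$. By (2), for each $u\in U$ both $L_u$ and $W/L_u$ are nonzero in degree $d$, and so both are lines by (1). Hence $W=W_d$ has dimension two. Since the field is $\mathbb{F}_2$, it has exactly three one-dimensional subspaces $M_1,M_2,M_3$, and they are all large. Let $C_i=C(M_i)$, with subscripts read modulo three. These sets partition $U$ (some might be empty), and they are stable in $\Gamma$ by (4). Each contains at most $d$ members of $V$, and so $|V|\le 3d$.

Let $i\ne j$. The image of $W(\emptyset,C_i)\to W$ includes $M_i$, and the kernel of $W\to W(C_j,\emptyset)$ is included in $M_j$; this is also true if $C_i$ or $C_j$ is empty. So the composition of these maps is nonzero. It factors through $W(C_j,C_i)$, and therefore $W(C_j,C_i)\ne 0$.

For each $i$, direct the $G$-edges between $C_i$ and $C_{i+1}$ towards $C_{i+1}$, and direct the $E$-edges between them towards $C_i$. If some $u\in C_i$ has outdegree zero, then its $G$-neighbours lie in $C_{i-1}$ and its $E$-neighbours lie in $C_{i+1}$. Then $W(C_{i+1},C_{i-1})=0$ by \ref{free}, a contradiction.

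So there is a directed cycle, and a shortest one is an induced cycle of $\Gamma$. Suppose it has $p$ $G$-edges and passes through $q$ constraints. Then it has $2q$ $E$-edges, and so $p-2q$ is divisible by three. It contains $p+q$ members of $V$, and $p+q$ is a positive multiple of three with $p+q\le|V|\le 3d$. This gives a forbidden cycle of $\Sigma$, and proves (5).

\medskip
Let $W'=\bigoplus_{i>d}W_i$. By (5), $W'$ is large, and by (2), every $L_u$ equals $W'$ or $W_d$. Let $P=C(W')$ and $Q=C(W_d)$. By (4), $(P,Q)$ is a bipartition of $\Gamma$. If $P=\emptyset$ then $\Gamma$ has no edges and $W=0$ by \ref{free}; so $P\neq\emptyset$. Thus $W(P,\emptyset)$ is a line of degree $d$, and $W(\emptyset,P)\cong W'\neq 0$.

\claim{6}{Every member of $Q$ has both a $G$-neighbour and an $E$-neighbour in $P$. Moreover, $|Q|>|P|$.}
The first assertion follows from \ref{free}, since $W(P,\emptyset)$ and $W(\emptyset,P)$ are nonzero. Consequently $\F(P,\emptyset)=\{P\}$ and $\F(\emptyset,P)=\{Q\}$. So $P$ has degree $d$, and $Q$ has degree greater than $d$. This proves (6).

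\medskip
In particular $Q\subseteq V$. Call a cycle of $\Gamma$ {\em alternating} if each of its vertices in $Q$ is incident with one $G$-edge and one $E$-edge of the cycle. Choose one edge of each kind at every member of $Q$. This gives $2|Q|>|U|$ edges, and so there is an alternating cycle.

A shortest alternating cycle is induced. For a chord has one end $u\in Q$ and the other in $P$, and of the two shorter cycles that it forms, the one with edges of different kinds at $u$ is alternating.

Along this induced cycle, the members of $P$ lie alternately in $V$ and in $E$. If there are $a$ of each, then the cycle contains $2a$ members of $Q$, and hence $3a$ members of $V$. Since $a\le|P\cap V|\le d$, this gives a forbidden cycle of $\Sigma$. This proves \ref{core}.~\bbox

We can now deduce \ref{part1}, repeated here for convenience:
\begin{thm}\label{part1again}
If a hypergraph $H$ has no chordless cycle of length $3,6,\ldots,3k$, then $I(H)$ is $k$-spherical.
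\end{thm}
\Proof
Form a system $\Sigma$ by letting $G$ consist of the edges of $H$ of cardinality two, with one constraint for each other edge. Then $I(\Sigma)=I(H)$, and the cycles of $\Sigma$ are the chordless cycles of $H$. The minor of $I(H)$ given by $X,Y$ either has no faces, or has the same faces as $I(\Sigma')$, where $\Sigma'$ is the reduct by $(X,Y,E)$. The result follows from \ref{core} applied to $\Sigma'$.~\bbox

\section{The number of evasive sets}\label{sec:trees}

It remains to prove \ref{part2}. From now on the convex family is a simplicial complex $\Delta$ on $V$. If $\Delta'$ is the minor given by $X,Y$, then $W_i(\Delta')=W_{i+|X|}(X,Y)$. Thus the second bullet of \ref{exact} says that if $W(X,Y)=0$, then the minors corresponding to its two children at $v$ have isomorphic homology, with no shift in degree. Minors of $k$-spherical complexes are $k$-spherical.

The first step is responsible for \ref{conn}. A similar comparison of minors appears in~\cite{fh}.
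\begin{thm}\label{low}
If $\Delta$ is $k$-spherical and $W_d(\Delta)\ne 0$ for some $d\le k$, then $\Delta$ is spherical.
\end{thm}
\Proof
We use induction on $|V|$. We know that $W$ is a line of degree $d$. Suppose that $\dim W(X_0,Y_0)\ge 2$ for some disjoint $X_0,Y_0$, and let $Z=X_0\cup Y_0$; thus $Z\ne\emptyset$.

For $T\subseteq S\subseteq Z$, partition $S$ into $X,Y$ by placing the members of $S\setminus T$ as they are placed in $(X_0,Y_0)$, and the members of $T$ on the opposite side. Write $W[S,T]$ for $W(X,Y)$, and $\Delta[S,T]$ for the corresponding minor.

\claim{1}{For each $S\subseteq Z$, $W[S,S]$ is a line of degree $d$, and $W[S,T]=0$ for every proper subset $T$ of $S$.}
We use induction on $|S|$, and may assume that $S\ne\emptyset$. If $T$ is a proper subset of $S$ and $v\in T$, then $W[S-v,T-v]=0$, and so $\Delta[S,T]$ and $\Delta[S,T-v]$ have isomorphic homology. Hence all the minors $\Delta[S,T]$ with $T\ne S$ have the same homology as $\Delta[S,\emptyset]$.

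Let $v\in S$. The children of the line $W[S-v,S-v]$ at $v$ are $W[S,S]$ and $W[S,S-v]$. Since $\Delta$ is $k$-spherical, \ref{line} shows that one is zero and the other is a line of degree $d$. Suppose that $W[S,S-v]$ is the line. Then $\Delta[S,S-v]$, and hence $\Delta[S,\emptyset]$, has nonzero homology in some degree at most $k$. By the induction on $|V|$, $\Delta[S,\emptyset]$ is spherical. This is impossible, since it has $\Delta[Z,\emptyset]$ as a minor and $W[Z,\emptyset]=W(X_0,Y_0)$. So $W[S,S-v]=0$. This proves (1).

\medskip
But (1) with $S=Z$ and $T=\emptyset$ says that $W(X_0,Y_0)=0$, a contradiction. This proves \ref{low}.~\bbox

The second step finds a good first question, and here we again use that the field is $\mathbb{F}_2$.
\begin{thm}\label{question}
If $\Delta$ is spherical, $W=0$ and $|V|\ge 2$, then $W(\emptyset,v)=0$ for some $v\in V$.
\end{thm}
\Proof
Suppose not. By \ref{exact}, for each $v\in V$ there exists $d_v$ such that $W(\emptyset,v)$ and $W(v,\emptyset)$ are lines of degrees $d_v$ and $d_v+1$ respectively. Since $\Delta$ is spherical, \ref{line} applies to every nonzero $W(X,Y)$.

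\claim{1}{Every two-element subset of $V$ is rigid, and all the numbers $d_v$ are equal, say to $d$.}
Suppose that $W(u,v)\ne 0$. This is a child of both $W(u,\emptyset)$ and $W(\emptyset,v)$. So by \ref{line}, $d_v=d_u+1$ and $W(\{u,v\},\emptyset)=0$. But then $W(v,u)\cong W(v,\emptyset)\ne 0$, and the same argument gives $d_u=d_v+1$, a contradiction. Thus $\{u,v\}$ is rigid, and $W(\emptyset,u)\cong W(\emptyset,\{u,v\})\cong W(\emptyset,v)$. This proves (1).

\claim{2}{$V$ is rigid.}
Suppose not, and let $S$ be a minimal set that is not rigid; so $|S|\ge 3$. By \ref{rigid}, $W(X,S\setminus X)\ne 0$ for every nonempty proper subset $X$ of $S$. Also, for each $v\in S$, the spaces $W(\emptyset,S-v)$ and $W(S-v,\emptyset)$ are lines of degrees $d$ and $d+1$. By \ref{line}, $W(v,S-v)$ and $W(S-v,v)$ are lines of degrees $d$ and $d+1$, and
$$W(\emptyset,S)=W(S,\emptyset)=0.$$
By \ref{rigid}, these two degrees differ by $|S|-2$, and so $|S|=3$.

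Let $K_j$ be the chain complex spanned by the faces $A$ with $|A\cap S|\le j$. Each of $K_0$, $K_3/K_2$ and $K_3$ has zero homology, and hence so does $K_2/K_0$. Therefore the connecting map from the homology of $K_2/K_1$ to that of $K_1/K_0$,
$$\delta:\bigoplus_{x\in S}W(S-x,x)\to\bigoplus_{y\in S}W(y,S-y),$$
is an isomorphism.

The $(x,y)$-component of $\delta$ is zero if $x=y$. If $S=\{x,y,z\}$, it is the connecting map $W(\{y,z\},x)\to W(y,\{x,z\})$, which is an isomorphism because $W(y,x)=0$. So $\delta$ is given by the $3\times 3$ matrix with zeros on the diagonal and ones elsewhere. This matrix is singular over $\mathbb{F}_2$, a contradiction. This proves (2).

\medskip
By (2) and \ref{rigid}, $W(V,\emptyset)\ne 0$. So $V\in\Delta$, and every subset of $V$ is a face. But then $W(X,V\setminus X)\ne 0$ for every $X\subseteq V$, contrary to (2). This proves \ref{question}.~\bbox

Finally we build the decision trees and obtain \ref{part2}:
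\begin{thm}\label{part2again}
Let $\Delta$ be $k$-spherical. If $W_i(\Delta)=0$ for all $i\le k$, then $\Delta$ has a decision tree in which every evasive set has cardinality more than $k$. Otherwise, $\Delta$ is spherical and has a decision tree with exactly one evasive set.
\end{thm}
\Proof
For $v\in V$, the {\em deletion} and the {\em link} of $v$ are the minors given by $(\emptyset,v)$ and $(v,\emptyset)$. Suppose that a decision tree first asks about $v$, and then follows trees for these two minors. Its evasive sets are those of the deletion, together with the sets $A+v$ where $A$ is evasive for the link.

We prove the first assertion for all integers $k$ simultaneously, by induction on $|V|$. It is trivial if $k<0$, so let $k\ge 0$; then $\Delta\ne\{\emptyset\}$. If $\Delta$ has no faces, or if $V\ne\emptyset$ and $V\in\Delta$, then no questions are asked and no set is evasive. So we may assume that neither holds, and consequently $|V|\ge 2$.

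\claim{1}{There exists $v\in V$ such that $W_i(\emptyset,v)=0$ for all $i\le k$.}
Suppose not. Let $v\in V$, and choose $i\le k$ with $W_i(\emptyset,v)\ne 0$. Since $W_i=0$, the connecting map $W_{i+1}(v,\emptyset)\to W_i(\emptyset,v)$ is onto. So the deletion and the link of $v$ both have nonzero homology in degree $i$, and by \ref{low} both are spherical. Hence the connecting map is an isomorphism between two lines, and $W=0$.

Every proper minor of $\Delta$ is a minor of the link or deletion of some vertex, and so $\Delta$ is spherical. This is contrary to \ref{question}, and proves (1).

\medskip
Choose $v$ as in (1). By exactness, $W_i(v,\emptyset)=0$ for all $i\le k$ as well. We ask about $v$ first, and apply the inductive hypothesis to the deletion with $k$, and to the link with $k-1$. This proves the first assertion. Taking $k=|V|$, it follows that a spherical complex with zero homology has a decision tree with no evasive set.

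For the second assertion, $\Delta$ is spherical by \ref{low}, and $W$ is a line. We show by induction on $|V|$ that every spherical complex with $W$ a line has a decision tree with exactly one evasive set. If $V=\emptyset$, then $\Delta=\{\emptyset\}$ and this is clear. Otherwise, ask about any $v\in V$. By \ref{line}, one of its link and deletion has zero homology, and so has a tree with no evasive set. The other has a tree with exactly one, by induction. This proves \ref{part2again}, and completes the proof of \ref{mainthm}.~\bbox

\section{Consequences and questions}

When there are short cycles of length divisible by three, \ref{mainthm} still bounds the low-dimensional Betti numbers. Fix any field, and let $\beta_{\le d}(G)$ be the sum of $\dim\tilde H_{i-1}(I(G))$ over $0\le i\le d$.

\begin{thm}\label{count}
Let $k\ge 1$ and $d\ge k-1$. Let $G$ be a graph with no induced cycle of length $3,6,\ldots,3k-3$, and let $S\subseteq V(G)$ meet every induced cycle of length $3,6,\ldots,3d$. Then
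$$\beta_{\le d}(G)\le\sum_{j=0}^{d-k+1}\binom{|S|}{j}.$$
\end{thm}
\Proof
We use induction on $|S|$. If $S=\emptyset$ or $d=k-1$, then $G$ has no induced cycle of length $3,6,\ldots,3d$, and so $\beta_{\le d}(G)\le 1$ by \ref{mainthm} and \ref{morse}. Otherwise, let $v\in S$, and let $N[v]$ consist of $v$ and its neighbours. The exact sequence of the link and deletion of $v$ gives
$$\beta_{\le d}(G)\le\beta_{\le d}(G\setminus v)+\beta_{\le d-1}(G\setminus N[v]).$$
The result follows from the inductive hypothesis and Pascal's rule, as in the Sauer--Shelah lemma.~\bbox

For large $d$ this gives the bound $2^{|S|}$ of~\cite{ckz}. For $d=k$, it says that the first Betti number not forced to vanish by \ref{conn} is at most $|S|+1$, where $S$ need only meet the induced copies of $C_{3k}$. Equality holds for $C_{3k}$, and for complete graphs when $k=1$.

Two examples show that our hypotheses cannot be relaxed in the obvious ways.
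\begin{itemize}
\item Edges of cardinality three cannot be counted as chords. Let $H$ consist of a cycle $v_1,\ldots,v_{12}$ and one further edge $e=\{v_1,v_5,v_9\}$. The stable sets of the cycle that include $e$ have signed sum zero, since $v_3$ may be added or removed freely. So $|f_H|=2$. But the only chordless cycles of $H$ are three of length five and the one of length twelve, whose vertex set includes $e$. In particular, \ref{hyp} fails if we exclude only the Berge cycles that are induced in the sense of~\cite{kimhyp}.
\item The field $\mathbb{F}_2$ cannot be replaced by $\mathbb{Q}$ in \ref{part2}. The six-vertex triangulation of the real projective plane is acyclic over $\mathbb{Q}$. Its vertex links are copies of $I(C_5)$, and its other nonempty induced subcomplexes are homotopy equivalent to a point or a circle. So it is spherical over $\mathbb{Q}$. But its homology over $\mathbb{F}_2$ has dimension two, and so every decision tree has at least two evasive sets.
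\end{itemize}
On the other hand, \ref{part2} shows that a complex that is spherical over $\mathbb{F}_2$ is spherical over every field.

We have not been able to decide the following, which would bound all the Betti numbers of every graph at once. It is modelled on Alekseev's bound~\cite{alekseev} for the number of maximal stable sets in terms of induced matchings.
\begin{thm}\label{openq}
{\bf Question: }Is $b(I(G))$ always at most the number of sets $X\subseteq V(G)$, including the empty set, such that every component of $G[X]$ is a cycle of length divisible by three?
\end{thm}
Equality holds for disjoint unions of such cycles, and for ternary graphs this is the theorem of Zhang and Wu. The case $d=k$ of \ref{count} gives the proposed bound only for the first Betti number that can be nonzero.

\begin{thebibliography}{99}
\bibitem{alekseev} V. E. Alekseev, ``An upper bound for the number of maximal independent sets in a graph'', {\em Discrete Math. Appl.} 17 (2007), 355--359.
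\bibitem{csss} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Proof of the Kalai--Meshulam conjecture'', {\em Israel J. Math.} 238 (2020), 639--661.
\bibitem{ckz} J. Cutler, N. Kahl and P. Zielonka, ``A note on the alternating number of independent sets in a graph'', arXiv:2409.14576.
\bibitem{engstrom} A. Engstr\"om, ``On the topological Kalai--Meshulam conjecture'', arXiv:2009.11077.
\bibitem{ekk} T. Eom, J. Kim and M. Kim, ``Domination numbers and homotopy in certain ternary graphs'', arXiv:2508.00699.
\bibitem{fh} S. Faridi and T. Holleben, ``Spherical complexes'', arXiv:2311.07727.
\bibitem{forman} R. Forman, ``Morse theory and evasiveness'', {\em Combinatorica} 20 (2000), 489--504.
\bibitem{jonsson} J. Jonsson, ``Optimal decision trees on simplicial complexes'', {\em Electron. J. Combin.} 12 (2005), R3.
\bibitem{kss} J. Kahn, M. Saks and D. Sturtevant, ``A topological approach to evasiveness'', {\em Combinatorica} 4 (1984), 297--306.
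\bibitem{kalai} G. Kalai, ``When do a few colors suffice?'', {\em Combinatorics and more} (blog), 19 December 2014.
\bibitem{kim} J. Kim, ``The homotopy type of the independence complex of graphs with no induced cycles of length divisible by 3'', {\em European J. Combin.} 104 (2022), 103534.
\bibitem{kimhyp} J. Kim, ``Topology of independence complexes and cycle structure of hypergraphs'', {\em Combinatorica} 46 (2026); arXiv:2408.14321.
\bibitem{kozlov} D. N. Kozlov, ``Complexes of directed trees'', {\em J. Combin. Theory Ser. A} 88 (1999), 112--122.
\bibitem{zw} W. Zhang and H. Wu, ``The total Betti number of the independence complex of ternary graphs'', {\em J. Eur. Math. Soc.} 27 (2025), 269--278.
\end{thebibliography}

\end{document}
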